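\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\uE}{\underline{E}}
\DeclareMathOperator{\prop}{prop}

\title[Assembly maps for group extensions]{An elementary proof of the extension theorems for the Baum--Connes and the Mishchenko--Kasparov assembly maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

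\begin{document}

\begin{abstract}
We give a short proof of three theorems of J. Zhang on assembly maps with coefficients for an extension $1\to N\to\Gamma\xrightarrow{q}Q\to1$.
\begin{enumerate}
\item If the Baum--Connes map is bijective for the preimages of the finite subgroups of $Q$, then its injectivity and its surjectivity each pass from $Q$ to $\Gamma$.
\item If it is rationally bijective for $N$, then rational injectivity of the Mishchenko--Kasparov map passes from $Q$ to $\Gamma$.
\item For an isometric semi-direct product $N\rtimes G$, each of these properties follows from the same property for $G$ and for a partial assembly map along $N$.
\end{enumerate}
We define Yu's localization algebra without assuming that the action is proper. The localization algebras of $Q$ are then localization algebras of $\Gamma$, and only textbook $K$-theory is needed to compare the assembly maps. The K\"unneth hypothesis in Zhang's form of (2) is not required.
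\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let a countable discrete group $\Gamma$ act on a $C^*$-algebra $A$. The $K$-theory of the reduced crossed product is the target of the \emph{Baum--Connes assembly map} and of the \emph{Mishchenko--Kasparov assembly map},
\[
e_*\colon K^\Gamma_*(\uE\Gamma;A)\to K_*(A\rtimes_r\Gamma),\qquad
\mu_*\colon K^\Gamma_*(E\Gamma;A)\to K_*(A\rtimes_r\Gamma).
\]
Here $\uE\Gamma$ classifies proper actions and $E\Gamma$ classifies free and proper ones. We follow J. Zhang \cite{Z} in defining both maps by localization algebras (Subsection \ref{ss:assembly}), and we keep his terminology. Thus $\Gamma$ satisfies the \emph{strong Novikov conjecture} (SNC), the \emph{surjective assembly conjecture} (SAC) or the \emph{Baum--Connes conjecture} (BCC) with coefficients in $A$ if $e_*$ is injective, surjective or bijective. It satisfies the \emph{rational analytic Novikov conjecture} (RANC) with coefficients in $A$ if $\mu_*$ is rationally injective. See \cite{BCH,WY} for the consequences of these statements in topology and operator algebras. BCC with coefficients holds for a-T-menable groups \cite{HK} and hyperbolic groups \cite{Laf}, and fails in general \cite{HLS}.

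Fix an extension
\[
1\to N\to\Gamma\xrightarrow{q}Q\to1,
\]
and put $B=C_0(Q,A)\rtimes_r\Gamma$. Here $\Gamma$ acts by left translation and by its action on $A$, and right translation makes $B$ a $Q$-$C^*$-algebra.

\begin{question}
When do the conjectures for $\Gamma$ and $A$ follow from those for $Q$ and $B$?
\end{question}

For BCC, H. Oyono-Oyono \cite{O}, J. Chabert and S. Echterhoff \cite{CE}, and the three together \cite{CEO} showed that it suffices to know BCC for the groups $q^{-1}(F)$ with $F$ finite. They construct a partial assembly map in equivariant $KK$-theory; see \cite{WWZZ} for a recent variant with real coefficients. R. Meyer \cite{M} showed that BCC for $N$ alone is not enough. Zhang \cite{Z} treated all four conjectures. He first handles direct products, and then reaches extensions through the induction theorem of \cite{CE}.

Two other arguments are short once a larger theory is in place. That of R. Meyer and R. Nest \cite{MN} uses the triangulated category $KK^\Gamma$, the existence of Dirac morphisms, and the description of $e_*$ by a Dirac morphism. For the Davis--L\"uck assembly map \cite{DL} one can use the transitivity principle \cite[Theorem A.10]{FJ}, \cite[Theorem 1.4]{BL}. Carrying its conclusion over to $e_*$ requires a comparison theorem \cite{Kr,BEL}, which again rests on equivariant $KK$-theory. Our aim is a proof that starts from the definition of $e_*$ and needs none of these theories.

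\subsection{Main results}

The principal result is \cite[Theorem 1.2]{Z}, which we prove together with its converse.

\begin{theorem}[see Theorem \ref{thm:first}]\label{intro:first}
Suppose that $q^{-1}(F)$ satisfies BCC with coefficients in $A$ for every finite subgroup $F$ of $Q$. Then $\Gamma$ satisfies SNC (respectively SAC, BCC) with coefficients in $A$ if and only if $Q$ does so with coefficients in $B$.
\end{theorem}

The same method gives the other two main theorems of \cite{Z}. The next one is \cite[Theorem 1.3]{Z}, without the assumption made there that $A$ satisfies the K\"unneth formula.

\begin{theorem}[see Theorem \ref{thm:second}]\label{intro:second}
Suppose that $e_*$ is a rational isomorphism for $N$ with coefficients in $A$, and that $Q$ satisfies RANC with coefficients in $B$. Then $\Gamma$ satisfies RANC with coefficients in $A$.
\end{theorem}

A semi-direct product $N\rtimes G$ is \emph{isometric} if $G$ preserves a proper left-invariant metric on $N$. For such a group Zhang formulates each conjecture \emph{along $N$}, by imposing control only in the direction of the Rips complex $P_k(N)$; see Section \ref{s:third}. The following is \cite[Theorem 1.5]{Z}.

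\begin{theorem}[see Theorem \ref{thm:third}]\label{intro:third}
Let $\Gamma=N\rtimes G$ be isometric, and let $\mathrm P$ be one of SNC, SAC, BCC and RANC. Suppose that
\begin{enumerate}
\item $G$ satisfies $\mathrm P$ with coefficients in $C^*_L(P_k(N),A)^N$ for arbitrarily large $k$;
\item $\Gamma$ satisfies $\mathrm P$ along $N$ with coefficients in $A$.
\end{enumerate}
Then $\Gamma$ satisfies $\mathrm P$ with coefficients in $A$.
\end{theorem}

\subsection{Applications}

As in \cite{Z}, it follows that SNC, SAC and BCC with all coefficients survive central extensions and extensions with finite kernel, and that all four conjectures with all coefficients survive direct products. Theorem \ref{intro:second} also gives RANC for finite quotients $Q$, now with no K\"unneth condition on $A$.

\subsection{Strategies of the proofs}

The proof of Theorem \ref{intro:first} has three steps.
\begin{enumerate}
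\item[\textbf{Step 1.}] We describe the equivariant Roe algebra by invariant matrices on a free $\Gamma$-set, and use the space $X$ only to measure propagation. This defines $K^\Gamma_*(X;A)$ for every isometric action, proper or not. Its homological properties have direct proofs, and $e_*$ is induced by $\uE\Gamma\to\pt$.
\item[\textbf{Step 2.}] A $Q$-invariant matrix of $N$-invariant blocks is a $\Gamma$-invariant matrix. Hence $K^Q_*(Y;B)=K^\Gamma_*(Y;A)$ for every $Q$-space $Y$. This identity of algebras replaces the partial assembly map, the induction theorem and the detour through direct products.
\item[\textbf{Step 3.}] The projection $\uE\Gamma\times\uE Q\to\uE Q$ is an isomorphism over each orbit by hypothesis, and therefore an isomorphism.
\end{enumerate}

Step 3 is the transitivity principle, and we claim no novelty for it. The simplification is that Steps 1 and 2 make it apply directly to $e_*$. Localization algebras are due to G. Yu \cite{Yu97}. Compactly supported versions appear in \cite[Section 9.4]{WY} and, for proper actions, in S. Nishikawa's work \cite{N}. Measuring control for a free $\Gamma$-set in a non-proper space is an idea from controlled algebra \cite{BFJR,HP}. Our telescoping and swindle arguments are variants of those in \cite{Yu97,WY}.

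Theorem \ref{intro:second} also needs the rational injectivity of $K^\Gamma_*(E\Gamma;A)\to K^\Gamma_*(\uE\Gamma;A)$. P. Antonini, S. Azzali and G. Skandalis \cite{AAS} proved injectivity with real coefficients. D. Luo and G. Tian \cite{LT} recently proved the rational statement for every $A$, using the L\"uck--Oliver Chern character and transfers. We give a shorter proof. Like \cite{AAS,GWWY}, it uses a compact $\Gamma$-space on which finite subgroups act freely, but it places the functions on that space inside a UHF algebra.

For Theorem \ref{intro:third} we keep two auxiliary algebras from \cite{Z}, a uniformly controlled one and a two-parameter one. Both are covered by Step 1, and quantitative $K$-theory is no longer needed.

\subsection{Organization}

Section \ref{s:prelim} carries out Step 1 and Section \ref{s:first} completes the proof of Theorem \ref{intro:first}. Sections \ref{s:second} and \ref{s:third} prove the other two theorems, and Section \ref{s:app} contains the applications.

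\section{Preliminaries}\label{s:prelim}

Groups are countable and discrete. $C^*$-algebras need not be separable or unital. Besides homotopy invariance, stability, continuity and the six-term sequence, we use three standard facts about $K$-theory \cite[Section 2.7]{WY}.
\begin{enumerate}
\item[(K1)] If $\phi$ is a $*$-homomorphism into $C$ and $v\in M(C)$ is a partial isometry with $v^*v\phi=\phi$, then $(v\phi v^*)_*=\phi_*$. If $\phi$ and $\psi$ have orthogonal images, then $(\phi+\psi)_*=\phi_*+\psi_*$.
\item[(K2)] For a projection $\chi\in M(C)$, the inclusion $\chi C\chi\subset\overline{C\chi C}$ is an isomorphism on $K$-theory.
\item[(K3)] Closed ideals with $I_1+I_2=C$ give a natural Mayer--Vietoris sequence for $I_1\cap I_2$, $I_1\oplus I_2$ and $C$.
\end{enumerate}

\subsection{Equivariant Roe algebras with coefficients}

Let $\alpha$ be the action of $\Gamma$ on $A$, and let $S$ be a countable free $\Gamma$-set. A matrix $(a_{s,s'})_{s,s'\in S}$ over $A$ is \emph{invariant} if $a_{\gamma s,\gamma s'}=\alpha_\gamma(a_{s,s'})$ for all $\gamma$, $s$, $s'$.

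\begin{definition}
The algebra $R(S)=R^\Gamma(S,A)$ is the closure in $\mathcal L(\ell^2(S)\otimes A)$ of the invariant matrices supported on finitely many $\Gamma$-orbits of $S\times S$.
\end{definition}

Writing $S=\Gamma\times I$, we recognize the regular representation of the crossed product, so
\begin{equation}\label{eq:crossed}
R(S)\cong(A\rtimes_r\Gamma)\otimes\mathcal K(\ell^2(I)).
\end{equation}
The following properties are clear for matrices supported on finitely many orbits, and they pass to the closure.
\begin{enumerate}
\item[(R1)] An equivariant bijection between invariant subsets of $S$ defines a partial isometry in $M(R(S))$. For an invariant subset $S'$ we have $R(S')=\chi_{S'}R(S)\chi_{S'}$.
\item[(R2)] For $H\le\Gamma$ and a free $H$-set $S$, extension by invariance identifies $R^H(S)$ with the elements of $R^\Gamma(\Gamma\times_HS)$ that are block diagonal over $\Gamma/H$.
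\end{enumerate}

\subsection{Equivariant localization algebras with coefficients}\label{ss:loc}

A \emph{$\Gamma$-space} is a metric space with an isometric $\Gamma$-action, which need not be proper. A subset is \emph{$\Gamma$-compact} if it equals $\Gamma K$ with $K$ compact. A continuous equivariant map between $\Gamma$-spaces is uniformly continuous on each $\Gamma K$: given $x_n,y_n\in\Gamma K$ with $d(x_n,y_n)\to0$, translate $x_n$ into $K$ and pass to a convergent subsequence.

\begin{definition}
A \emph{module} over a $\Gamma$-space $X$ is a countable free $\Gamma$-set $S$ with an equivariant map $p$ from $S$ into a $\Gamma$-compact subset of $X$. For $a\in R(S)$ put
\[
\prop(a)=\sup\{d(ps,ps'):a_{s,s'}\ne0\}.
\]
A path or a sequence in $R(S)$ is \emph{controlled} if it is bounded and its propagation tends to $0$. Let $L(S)=L^\Gamma(S)$ be the closure, in the supremum norm, of the uniformly continuous controlled paths $[0,\infty)\to R(S)$. Set
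\[
K^\Gamma_*(X;A)=\varinjlim_S K_*(L(S)).
\]
\end{definition}

The limit is taken along equivariant injections over $X$. By (R1) and (K1), any two such injections $S\to S'$ induce the same map on $K$-theory. Any two modules embed in their disjoint union, so the system is directed. A continuous equivariant map $f\colon X\to X'$ acts by the inclusions $L(S,p)\subset L(S,fp)$, and an equivariant $*$-homomorphism $A\to A'$ acts on matrix entries. Thus $K^\Gamma_*(X;A)$ is a functor of $X$ and of $A$. It does not depend on which invariant metric defines the topology of $X$.

We use two companions of $L(S)$. The first is the quotient $\bar L(S)$ by the ideal $C_0([0,\infty),R(S))$. This ideal is contractible, so $\bar L(S)$ and $L(S)$ have the same $K$-theory.

The second is the closure $\Pi(S)$ of the controlled sequences $(a_n)_{n\ge1}$. The formula $f(r)=(u(n-1+r))_{n\ge1}$ identifies $L(S)$ with the continuous functions $f\colon[0,1]\to\Pi(S)$ for which $f(1)$ is the left shift of $f(0)$. Indeed, any such $f$ is a uniform limit of piecewise linear ones whose values at the nodes are controlled, and these come from controlled paths. Evaluating at $r=0$ gives a natural exact sequence
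\begin{equation}\label{eq:torus}
0\to C_0((0,1),\Pi(S))\to L(S)\to\Pi(S)\to0.
\end{equation}
By the five lemma, we may therefore check isomorphisms on sequences, where no continuity in time is required.

Call a module \emph{ample} if the preimage of every non-empty open subset of $X$ meets infinitely many orbits.

\begin{lemma}\label{lem:ample}
If $S$ is ample, then $K_*(L(S))\to K^\Gamma_*(X;A)$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $S'\supset S$ be a module, and choose representatives of its orbits. For each $n$, send them one at a time to points in distinct orbits of $S$, moving their images in $X$ by less than $1/n$. This extends to an equivariant injection $v_n\colon S'\to S$. The sequence $v=(v_n)$ is an isometry in $M(\Pi(S'))$ with $\chi_Sv=v$, so $\Pi(S)$ is a full corner of $\Pi(S')$. By (K2) and \eqref{eq:torus}, $L(S)\to L(S')$ is an isomorphism on $K$-theory.
\end{proof}

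\begin{proposition}\label{prop:homology}
The groups $K^\Gamma_*(X;A)$ have the following properties, naturally in all the data.
\begin{enumerate}
\item Equivariantly homotopic maps induce the same homomorphism.
\item For an invariant continuous function $\varphi\colon X\to\R$, the cover by $X_1=\{\varphi\le2\}$ and $X_2=\{\varphi\ge1\}$ has a Mayer--Vietoris sequence.
\item $K^\Gamma_*(\Gamma/H\times X;A)\cong K^H_*(X;A)$ for every subgroup $H$.
\item Evaluation at $0$ gives $K^\Gamma_*(\pt;A)\cong\varinjlim_SK_*(R(S))=K_*(A\rtimes_r\Gamma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We first treat the functor $\varinjlim_SK_*(\Pi(S))$. Let $F\colon X\times[0,1]\to X'$ be an equivariant homotopy and $S$ a module over $X$. Make $T=S\times(\Q\cap[0,1])$ a module over $X'$ by $(s,r)\mapsto F(ps,r)$, and let $\iota_r$ place a matrix on the copy $S\times\{r\}$. Since $F$ is uniformly continuous on $p(S)\times[0,1]$, the formulas
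\[
\phi(a)_n=\sum_{j=0}^{n-1}\iota_{j/n}(a_n),\qquad
\psi(a)_n=\sum_{j=1}^{n}\iota_{j/n}(a_n)
\]
define $*$-homomorphisms $\Pi(S)\to\Pi(T)$. For the same reason the partial shifts $(s,r)\mapsto(s,r+1/n)$ form a multiplier of $\Pi(T)$, and it conjugates $\phi$ to $\psi$. Now $\phi+\iota_1=\iota_0+\psi$, so (K1) gives $\iota_{0*}=\iota_{1*}$.

By \eqref{eq:torus}, equivariant homotopy equivalences therefore induce isomorphisms on $K^\Gamma_*(-;A)$. Applying this to the projection $X\times[0,1]\to X$ proves (1).

(2) Let $S$ be a module over $X$. Let $\chi_1$, $\chi_2$, $\chi_{12}$ be the characteristic functions of its parts over $X_1$, $X_2$, $X_1\cap X_2$, and let $I_1$, $I_2$, $I_{12}$ be the ideals of $\bar L(S)$ generated by the corresponding corners. Clearly $I_1+I_2=\bar L(S)$. As $\varphi$ is uniformly continuous on $p(S)$, the parts of $p(S)$ where $\varphi<1$ and where $\varphi>2$ are a positive distance apart. Hence $(1-\chi_2)u(1-\chi_1)=0$ for $u\in\bar L(S)$, and so
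\[
\chi_1u\chi_2=\chi_{12}u\chi_2+(1-\chi_2)u\chi_{12}\in I_{12}.
\]
Thus $I_1\cap I_2=\overline{I_1I_2}=I_{12}$. Apply (K3), replace the ideals by the corners using (K2), and pass to the limit over $S$. Every module over $X_1$, $X_2$ or $X_1\cap X_2$ is also a module over $X$, so the limit is the required sequence.

(3) Give $\Gamma/H$ the discrete metric. The modules over $\Gamma/H\times X$ are exactly the sets $\Gamma\times_HS$, where $S$ is a module over $X$ for the group $H$. A controlled path is eventually block diagonal over $\Gamma/H$. So (R2) gives $\bar L^H(S)=\bar L^\Gamma(\Gamma\times_HS)$.

(4) Over a point every bounded path is controlled, so evaluation $L(S)\to R(S)$ is onto. Let $J(S)$ be its kernel, and extend elements of $J(S)$ by zero to negative times. Define $\sigma,\sigma'\colon J(S)\to J(S\times\N)$ by
\[
\sigma(u)(t)=\sum_{j\ge0}\iota_j(u(t-j)),\qquad
\sigma'(u)(t)=\sum_{j\ge1}\iota_j(u(t-j)),
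\]
where $\iota_j$ places a matrix on $S\times\{j\}$. The sums are orthogonal, and finite for each $t$. By uniform continuity, replacing $t$ by $t+r$ with $r\in[0,1]$ is a homotopy from $\sigma'$ to the conjugate of $\sigma$ by the shift of $\N$. Hence $\sigma'_*=\sigma_*$. Since $\sigma=\iota_0+\sigma'$, we get $\iota_{0*}=0$. Thus $\varinjlim_SK_*(J(S))=0$, and (4) follows from the six-term sequence and \eqref{eq:crossed}.
\end{proof}

\subsection{The assembly maps}\label{ss:assembly}

Let $X$ be a proper metric space on which $\Gamma$ acts properly, cocompactly and isometrically. Choose a countable dense invariant subset $Z$, and form the ample module
\begin{equation}\label{eq:standard}
S=Z\times\N\times\Gamma,\qquad\gamma(z,j,g)=(\gamma z,j,g\gamma^{-1}).
\end{equation}
The equivariant Roe algebra $C^*(X,A)^\Gamma$ is the closure of the invariant, locally compact operators of finite propagation on $\ell^2(S)\otimes A$. It equals $R(S)$. Indeed, the generators of $R(S)$ have these properties. Conversely, let $a$ be such an operator, and choose a set $I$ of orbit representatives lying over a compact set. Only finitely many blocks $\chi_Ia\chi_{gI}$ are non-zero. Each is compact, hence a limit of finite matrices, and extending a block by invariance preserves its norm. So $a\in R(S)$.

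Consequently $L(S)$ is the usual localization algebra $C^*_L(X,A)^\Gamma$, whose $K$-theory is $K^\Gamma_*(X;A)$ by Lemma \ref{lem:ample}. The usual functoriality by covering isometries agrees with ours by (K1).

By definition \cite[Section 2]{Z}, $e_*$ is the limit of the evaluations at zero
\[
K_*\bigl(C^*_L(P_k(\Gamma),A)^\Gamma\bigr)\to K_*(A\rtimes_r\Gamma)
\]
over the Rips complexes $P_k(\Gamma)$. The map $\mu_*$ is the same limit over the Milnor--Rips complexes of \cite{Yu95}. The unions of these two systems are models for $\uE\Gamma$ and $E\Gamma$. For the agreement of $e_*$ with the map of \cite{BCH}, see \cite[Appendix B]{GWY}.

A \emph{$\Gamma$-complex} will be a countable, locally finite simplicial complex with a simplicial $\Gamma$-action and the $\ell^1$-metric. Its stabilizers may be infinite. As our models for $\uE\Gamma$ and $E\Gamma$ we take the mapping telescopes of the two systems above, which are $\Gamma$-complexes after subdivision. A $\Gamma$-compact subset lies in a finite part of the telescope, and that part deformation retracts onto its last stage. By Proposition \ref{prop:homology}(1) and (4),
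\begin{center}
\emph{$e_*$ and $\mu_*$ are the maps induced by $\uE\Gamma\to\pt$ and $E\Gamma\to\pt$.}
\end{center}

Any other locally finite models serve equally well. Recall from \cite[Theorem 1.9]{L} that a $\Gamma$-CW complex is a model for $\uE\Gamma$ if its stabilizers are finite and every finite subgroup has a contractible fixed set. It is a model for $E\Gamma$ if it is free and contractible. Each model receives an equivariant map, unique up to equivariant homotopy, from every $\Gamma$-CW complex with finite, respectively trivial, stabilizers.

\section{The first main theorem}\label{s:first}

\subsection{Comparison on orbits}

By a \emph{homology theory} we mean a functor on $\Gamma$-spaces that vanishes on $\emptyset$, has properties (1) and (2) of Proposition \ref{prop:homology}, and is the direct limit of its values on $\Gamma$-compact subsets. Examples are $Y\mapsto K^\Gamma_*(E\times Y;A)$ for a fixed $\Gamma$-space $E$, and its rationalization. Morphisms of homology theories are required to commute with the Mayer--Vietoris boundary maps. We include the standard induction over cells.

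\begin{lemma}\label{lem:compare}
Let $Y$ be a $\Gamma$-complex. A morphism of homology theories that is an isomorphism on every orbit of $Y$ is an isomorphism on $Y$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is $\Gamma$-compact, and we argue by induction on $m=\dim Y$. If $m=0$, then $Y$ is a finite union of orbits and the Mayer--Vietoris sequence applies. If $m>0$, let $\varphi(y)$ be $3(m+1)$ times the $(m+1)$-st largest barycentric coordinate of $y$. Move radially inside the $m$-simplices. Then $\{\varphi\le2\}$ deformation retracts onto the $(m-1)$-skeleton, and $\{\varphi\ge1\}$ onto the set of barycentres of $m$-simplices. Their intersection deformation retracts onto $\{\varphi=1\}$, a disjoint union of boundaries of $m$-simplices. These three invariant subspaces of $Y$ are $\Gamma$-complexes of dimension less than $m$, so the five lemma completes the induction.
\end{proof}

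Together with Proposition \ref{prop:homology}(3), this gives the transitivity principle.

\begin{corollary}\label{cor:trans}
Let $E$ be a $\Gamma$-space and $Y$ a $\Gamma$-complex. If $K^H_*(E;A)\to K^H_*(\pt;A)$ is an isomorphism for the stabilizer $H$ of every point of $Y$, then so is $K^\Gamma_*(E\times Y;A)\to K^\Gamma_*(Y;A)$. The same holds for rational isomorphisms. \qed
\end{corollary}

\subsection{The proof of the first main theorem}

Let $S_0$ be a countable $\Gamma$-set on which $N$ acts freely. The formula $(\gamma b)_{\gamma s,\gamma s'}=\alpha_\gamma(b_{s,s'})$ defines an action of $Q$ on $R^N(S_0,A)$. For every countable free $Q$-set $T$, the $\Gamma$-set $S_0\times T$ is free, and
\begin{equation}\label{eq:block}
R^Q\bigl(T,R^N(S_0,A)\bigr)=R^\Gamma(S_0\times T,A).
\end{equation}
Indeed, both sides act faithfully on $\ell^2(S_0\times T)\otimes A$. A $Q$-invariant matrix of $N$-invariant blocks is the same thing as a $\Gamma$-invariant matrix, and the matrices supported on finitely many orbits correspond.

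\begin{proposition}\label{prop:quotient}
For $Q$-spaces $Y$ there is a natural isomorphism $K^Q_*(Y;B)\cong K^\Gamma_*(Y;A)$.
\end{proposition}

\begin{proof}
Write $B=R^\Gamma(\Gamma,C_0(Q,A))$ and evaluate all matrix entries at $e\in Q$. By invariance, the evaluations at the other points of $Q$ are translates of this one, so it is isometric. It maps the matrices supported on finitely many $\Gamma$-orbits with entries in $C_c(Q,A)$ onto the $N$-invariant matrices supported on finitely many $N$-orbits. Hence $B\cong R^N(\Gamma,A)$, and right translation becomes the action of $Q$ defined above.

Let $T$ be a module over $Y$ for $Q$. By \eqref{eq:block}, $R^Q(T,B)=R^\Gamma(\Gamma\times T,A)$, and both sides measure propagation in $Y$ through $T$. So their localization algebras are equal. The modules $\Gamma\times T$ are cofinal, because a module $\Gamma\times I$ for $\Gamma$ embeds diagonally in $\Gamma\times(Q\times I)$.
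\end{proof}

\begin{theorem}\label{thm:first}
Suppose that $q^{-1}(F)$ satisfies BCC with coefficients in $A$ for every finite subgroup $F$ of $Q$. Then the Baum--Connes assembly maps for $(\Gamma,A)$ and for $(Q,B)$ agree up to isomorphisms of their domains and targets. In particular, Theorem \ref{intro:first} holds.
\end{theorem}

\begin{proof}
The product $\uE\Gamma\times\uE Q$ is a model for $\uE\Gamma$. So the assembly map for $(\Gamma,A)$ is the composite
\[
K^\Gamma_*(\uE\Gamma\times\uE Q;A)\longrightarrow K^\Gamma_*(\uE Q;A)\longrightarrow K^\Gamma_*(\pt;A).
\]
The stabilizers in $\Gamma$ of the points of $\uE Q$ are groups $H=q^{-1}(F)$ with $F$ finite, and $\uE\Gamma$ is a model for $\uE H$. By hypothesis and Corollary \ref{cor:trans}, the first arrow is an isomorphism. By Proposition \ref{prop:quotient}, the second is the assembly map for $(Q,B)$.
\end{proof}

\section{The second main theorem}\label{s:second}

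\subsection{$K$-homology for free and for proper actions}

The following statement is due to Luo and Tian \cite[Theorem 1.2]{LT}, in the language of $KK$-theory.

\begin{proposition}\label{prop:free}
For every $A$, the map $\lambda_*\colon K^\Gamma_*(E\Gamma;A)\to K^\Gamma_*(\uE\Gamma;A)$ induced by an equivariant map $\lambda\colon E\Gamma\to\uE\Gamma$ is rationally injective.
\end{proposition}

\begin{proof}
Let $c$ run over the non-empty finite subsets of $\Gamma$, and put
\[
\Omega=\prod_c c,\qquad M=\bigotimes_c\mathcal B(\ell^2(c)).
\]
The translations $c\to\gamma c$ define actions of $\Gamma$ on both, and $C(\Omega)\subset M$ is the diagonal subalgebra. With $C=C(\Omega)\otimes A$ we have equivariant inclusions $A\to C\to M\otimes A$.

The map $K_*(A)\to K_*(M\otimes A)$ is a direct limit of multiplications by positive integers, so it is a rational isomorphism. By Proposition \ref{prop:homology}(3), (4) and Lemma \ref{lem:compare}, so is $K^\Gamma_*(E\Gamma;A)\to K^\Gamma_*(E\Gamma;M\otimes A)$. Hence $K^\Gamma_*(E\Gamma;A)\to K^\Gamma_*(E\Gamma;C)$ is rationally injective. By naturality, it now suffices to show that $\lambda_*$ is an isomorphism with coefficients in $C$.

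Let $H\le\Gamma$ be finite. The coordinate of $\Omega$ indexed by $c=H$ is an $H$-equivariant map $\Omega\to H$. Let $\Omega_e$ be its fibre over $e$, and put $A'=C(\Omega_e)\otimes A$. An $H$-invariant matrix over $C$ is determined by its restriction to $\Omega_e$, which is arbitrary. So $R^H(S,C)\cong R^{\{e\}}(S,A')$, preserving propagation. Every module $S$ for the trivial group embeds in the free $H$-set $H\times S$. Hence $K^H_*(X;C)\cong K^{\{e\}}_*(X;A')$, naturally in $X$.

Since $E\Gamma$ is contractible, it follows that $K^H_*(E\Gamma;C)\to K^H_*(\pt;C)$ is an isomorphism. By Corollary \ref{cor:trans}, the projection $E\Gamma\times\uE\Gamma\to\uE\Gamma$ is an isomorphism with coefficients in $C$. Its domain is a model for $E\Gamma$, so this projection represents $\lambda$.
\end{proof}

\subsection{The proof of the second main theorem}

\begin{theorem}\label{thm:second}
If $e_*$ is a rational isomorphism for $(N,A)$ and $\mu_*$ is rationally injective for $(Q,B)$, then $\mu_*$ is rationally injective for $(\Gamma,A)$.
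\end{theorem}

\begin{proof}
Choose an equivariant map $E\Gamma\to\uE\Gamma\times EQ$, and factor $\mu_*$ as
\[
K^\Gamma_*(E\Gamma;A)\to K^\Gamma_*(\uE\Gamma\times EQ;A)\to K^\Gamma_*(EQ;A)\to K^\Gamma_*(\pt;A).
\]
The first arrow is rationally injective, since $\lambda_*$ factors through it. The second is a rational isomorphism by Corollary \ref{cor:trans}, since every point of $EQ$ has stabilizer $N$. The third is $\mu_*$ for $(Q,B)$, by Proposition \ref{prop:quotient}.
\end{proof}

\section{The third main theorem}\label{s:third}

Let $\Gamma=N\rtimes G$ be isometric, and let $\beta$ be the action of $G$ on $N$. Then $\Gamma$ acts isometrically on $N$ by $(n,g)n'=n\beta_g(n')$. It therefore acts on the Rips and Milnor--Rips complexes of $N$, and on their telescopes $\uE N$ and $EN$.

The partial Baum--Connes map of \cite{Z} is the limit over $k$ of evaluation at zero on the algebra of paths in $C^*(P_k(N)\times G,A)^\Gamma$ whose propagation in the first factor tends to $0$. By Subsection \ref{ss:assembly}, this algebra is $L(S)$ for an ample module $S$ over $P_k(N)$. The partial Mishchenko--Kasparov map uses Milnor--Rips complexes instead. So the two partial maps are
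\begin{equation}\label{eq:partial}
K^\Gamma_*(\uE N;A)\to K^\Gamma_*(\pt;A),\qquad K^\Gamma_*(EN;A)\to K^\Gamma_*(\pt;A).
\end{equation}
SNC, SAC and BCC \emph{along $N$} say that the first is injective, surjective and bijective. RANC \emph{along $N$} says that the second is rationally injective.

\subsection{Localization algebras as coefficients}

Fix $k$, and put $X=P_k(N)$ and $D=C^*_L(X,A)^N$. Thus $D=L^N(S_0)$, where $S_0=Z\times\N\times N$ is as in \eqref{eq:standard} and $Z$ is $\Gamma$-invariant. The group $G$ acts on $S_0$ through $Z$ and through $\beta$. This makes $S_0$ a $\Gamma$-set and gives the action of $G$ on $D$.

For $H\le G$ and a countable free $H$-set $T$, regard $S_0\times T$ as a module over $X$, and put
\[
\widetilde R^H(T)=L^{N\rtimes H}(S_0\times T).
\]
Applying \eqref{eq:block} at each time gives an inclusion $R^H(T,D)\subset\widetilde R^H(T)$.

\begin{lemma}\label{lem:uniform}
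This inclusion is an isomorphism on $K$-theory.
\end{lemma}

\begin{proof}
Replacing $\Gamma$ by $N\rtimes H$, we may assume that $H=G$. By \eqref{eq:crossed} and Lemma \ref{lem:ample}, we may also assume that $T=G$.

A \emph{marking} of a module $S$, for $\Gamma$ or one of its subgroups, is an equivariant map $\kappa\colon S\to G$. Every module has one. Let $L_u(S)\subset L(S)$ be the closure of the uniformly continuous controlled paths $u$ for which
\[
\{\kappa(s)^{-1}\kappa(s'):u(t)_{s,s'}\ne0\text{ for some }t\}
\]
is finite. If $S_0\times G$ is marked by its second coordinate, such a path consists of finitely many $G$-orbits of blocks, each a controlled path in $D$. Hence $L_u(S_0\times G)=R^G(G,D)$.

Repeat Subsection \ref{ss:loc} with $L_u$ in place of $L$, imposing the same finiteness condition on sequences and using injections that preserve markings. The following observations show that the proofs are unchanged.
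\begin{itemize}
\item A matrix supported on finitely many orbits satisfies the condition. So $L_u(S)$ contains $C_0([0,\infty),R(S))$, and evaluation at zero is onto.
\item The piecewise linear approximations giving \eqref{eq:torus} have finitely many nodes, so they respect the condition.
\item In Proposition \ref{prop:homology}, copies of $S$ inherit its marking, $\Gamma\times_HS$ is marked by invariance, and all the partial bijections used preserve markings.
\item In Lemma \ref{lem:ample} for $S_0\times G$, choose the orbit representatives and their images to have $\kappa=e$.
\end{itemize}
We obtain a homology theory whose value on $X$ is $K_*(R^G(G,D))$, with a morphism to $K^\Gamma_*(-;A)$. On an orbit $\Gamma/\Lambda$ this morphism is the identity of $K_*(A\rtimes_r\Lambda)$, by (3) and (4) of Proposition \ref{prop:homology}. Lemma \ref{lem:compare} shows that it is an isomorphism on $X$.
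\end{proof}

\begin{proposition}\label{prop:fubini}
For $G$-complexes $Y$ there is a natural isomorphism $K^G_*(Y;D)\cong K^\Gamma_*(X\times Y;A)$.
\end{proposition}

\begin{proof}
The elements of $\widetilde R^H(T)$ are invariant block matrices indexed by $T$, and these algebras satisfy (R1) and (R2). Subsection \ref{ss:loc} used nothing else about $R$, except in identifying $\varinjlim K_*(R(S))$ with $K_*(A\rtimes_r\Gamma)$. Replacing $R$ by $\widetilde R$ therefore gives algebras $\widetilde L(T)$ and a homology theory $\widetilde K_*$ on $G$-spaces, with
\[
\widetilde K_*(G/H)=\varinjlim_TK_*(\widetilde R^H(T)).
\]
We construct two morphisms of homology theories
\[
K^G_*(Y;D)\xrightarrow{\ a\ }\widetilde K_*(Y)\xleftarrow{\ b\ }K^\Gamma_*(X\times Y;A).
\]
The morphism $a$ comes from the inclusions $R^G(T,D)\subset\widetilde R^G(T)$. It is an isomorphism on orbits by Lemma \ref{lem:uniform}.

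To define $b$, let $T$ be a module over $Y$, and now regard $S_0\times T$ as a module over $X\times Y$. If $T$ is ample over a $G$-compact set $Y'\subset Y$, then $S_0\times T$ is ample over the $\Gamma$-compact set $X\times Y'$. So by Lemma \ref{lem:ample} these modules compute $K^\Gamma_*(X\times Y;A)$. Define
\[
b\colon L^\Gamma(S_0\times T)\to\widetilde L(T),\qquad b(u)(t)=\bigl(r\mapsto u(t+r)\bigr).
\]
If $u$ is uniformly continuous and controlled over $X\times Y$, then each $b(u)(t)$ is controlled over $X$, and $t\mapsto b(u)(t)$ is uniformly continuous and controlled over $Y$. So $b$ is well defined. It preserves the paths vanishing at infinity, and it commutes with the corners in (R1) and the extensions in (R2). It is thus a morphism of homology theories, and its value on $G/H$ is the map $b$ for the group $H$ and the space $\pt$. There $b$ is a section of evaluation at $t=0$, so it is an isomorphism by Proposition \ref{prop:homology}(4).

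By Lemma \ref{lem:compare}, $a$ and $b$ are isomorphisms on every $G$-complex.
\end{proof}

\subsection{The proof of the third main theorem}

\begin{theorem}\label{thm:third}
Under hypotheses (1) and (2) of Theorem \ref{intro:third}, $\Gamma$ satisfies $\mathrm P$ with coefficients in $A$.
\end{theorem}

\begin{proof}
Suppose first that $\mathrm P$ is SNC, SAC or BCC. The product $\uE N\times\uE G$ is a model for $\uE\Gamma$. Indeed, a stabilizer has finite image in $G$ and finite intersection with $N$. Also, a finite subgroup of $\Gamma$ has a non-empty convex fixed set in the full simplex $\bigcup_kP_k(N)$, hence a contractible fixed set in $\uE N$. So $e_*$ is the composite
\[
K^\Gamma_*(\uE N\times\uE G;A)\to K^\Gamma_*(\uE N;A)\to K^\Gamma_*(\pt;A).
\]
By Proposition \ref{prop:fubini}, the first arrow is the direct limit over $k$ of the assembly maps of $G$ with coefficients in $C^*_L(P_k(N),A)^N$. It is injective, surjective or bijective by (1). The second arrow has the same property by (2).

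Now let $\mathrm P$ be RANC. The product $EN\times EG$ is a model for $E\Gamma$. Consider
\[
K^\Gamma_*(EN\times EG;A)\to K^\Gamma_*(\uE N\times EG;A)\to K^\Gamma_*(\uE N;A).
\]
The first arrow is rationally injective because $\lambda_*$ factors through it (Proposition \ref{prop:free}). The second is rationally injective by (1) and Proposition \ref{prop:fubini}. The composite factors through $K^\Gamma_*(EN\times EG;A)\to K^\Gamma_*(EN;A)$, so this map is rationally injective too. Composing it with the second map in \eqref{eq:partial} gives $\mu_*$, and (2) finishes the proof.
\end{proof}

\section{Applications}\label{s:app}

The following consequences appear in \cite{Z}, the second of them under a K\"unneth hypothesis.

\begin{corollary}
Let $N$ be a-T-menable or hyperbolic, for instance finite or central. If $Q$ satisfies SNC (respectively SAC, BCC) with coefficients in $B$, then $\Gamma$ does so with coefficients in $A$.
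\end{corollary}

\begin{proof}
Each $q^{-1}(F)$ contains $N$ with finite index, so it is a-T-menable or hyperbolic. It satisfies BCC with all coefficients by \cite{HK,Laf}, and Theorem \ref{thm:first} applies.
\end{proof}

\begin{corollary}
If $Q$ is finite and $e_*$ is a rational isomorphism for $(N,A)$, then $\Gamma$ satisfies RANC with coefficients in $A$.
\end{corollary}

\begin{proof}
A point is a model for $\uE Q$, so $Q$ satisfies RANC with all coefficients by Proposition \ref{prop:free}. Apply Theorem \ref{thm:second}.
\end{proof}

\begin{corollary}
If $N$ and $G$ both satisfy one of the four conjectures with all coefficients, then so does $N\times G$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:quotient} for the projection $N\times G\to N$, the maps \eqref{eq:partial} are assembly maps of $N$ with suitable coefficients. Apply Theorem \ref{thm:third}.
\end{proof}

\end{document}
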